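\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Sharp rates in the bi-coupling distance]{Sharp Rates for the Bi-coupling Mean-field Limit on Dense and Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

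\begin{document}

\begin{abstract}
We prove a quantitative mean-field limit for non-exchangeable multi-agent systems in the bi-coupling distance of D.~Zhou, which combines optimal transport with fractional isomorphism of graphs. The result holds on the torus of any dimension $d$, for Lipschitz coefficients, and for dense or sparse weights with bounded row and column sums. The Vlasov flow is H\"older continuous with exponent $\min(1/2,2/d)$, up to a subpolynomial factor in some cases. The error due to noise is of order $(\log N)^{-1/2}$ for bounded weights and $1/\log\log m$ for sparse weights of effective degree $m$. The exponent and both rates are optimal, and stability fails for weights that are only bounded in $L^p$. The proof rests on estimates for almost commuting Markov operators and on a regularity lemma for sparse graphs in operator norm.
\end{abstract}

\maketitle
\tableofcontents

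\section{Introduction}

When agents interact through a weighted directed graph, a mean-field limit has to follow both the states and the graph that carries them. Zhou \cite{Z1} introduced one distance for this pair, defined by a convex problem, and proved that the dynamics propagates convergence in it. This article finds the rate of that convergence and extends it to sparse graphs.

We consider $N$ agents with states $X_i(t)\in\T^d$ that solve
\begin{equation}\label{eq:sde}
\rd X_i=\mu(X_i)\,\rd t+\frac1N\sum_{j\in[N]}w_{ij}\,\sigma(X_i,X_j)\,\rd t+\nu\,\rd B_i,\qquad i\in[N].
\end{equation}
Here $[N]=\{1,\dots,N\}$, the $B_i$ are independent Brownian motions, $\nu\ge0$, and the initial data are deterministic. Throughout, $\mu:\T^d\to\R^d$ and $\sigma:\T^d\times\T^d\to\R^d$ are Lipschitz. For $M\ge1$ we distinguish bounded weights and the larger class of possibly sparse weights:
\begin{gather}
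\max_{i,j}|w_{ij}|\le M,\tag{B}\label{B}\\
\max_i\frac1N\sum_j|w_{ij}|\le M,\qquad\max_j\frac1N\sum_i|w_{ij}|\le M.\tag{S}\label{S}
\end{gather}
The \emph{effective degree} $m$ is defined by
\[
\frac1m=\frac1N+\frac1{N^3}\sum_{i,j}w_{ij}^2 .
\]
It is comparable to $N$ under \eqref{B}, and to $k$ for a $k$-regular graph with weight $N/k$ on each edge. Under \eqref{S}, it tends to infinity as soon as $N\to\infty$ and $\max|w_{ij}|=o(N)$.

\subsection{A first result: finite systems}

Equip $[N]$ with the uniform probability, and let $Wg(i)=\frac1N\sum_jw_{ij}g(j)$. A coupling $\gamma$ of $[N_1]$ and $[N_2]$ defines the Markov operator $Tg(i)=N_1\sum_j\gamma_{ij}g(j)$.

\begin{defi}[\textbf{Bi-coupling distance} \cite{Z1}]\label{def:disc}
The distance between $(w^{(1)},X^{(1)})$ and $(w^{(2)},X^{(2)})$ is
\[
\dist=\inf_\gamma\Big[\sum_{i,j}|X^{(1)}_i-X^{(2)}_j|\gamma_{ij}+\|W_1T-TW_2\|+\|T^*W_1-W_2T^*\|\Big],
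\]
with $L^2\to L^2$ operator norms.
\end{defi}

This is the distance $d_{L^2\to L^2,W_1}$ of \cite{Z1}. The main theorem there assumes $d=1$, $\sigma\in W^{2,\infty}$ and \eqref{B}, and gives compactness and stability without a rate.

To state our rates, put
\[
\alpha=\min\{1/2,\,2/d\},\qquad \lambda(\eps)=\log(2+1/\eps).
\]
In one case we use the additional hypothesis
\begin{equation}\tag{H}\label{H}
y\mapsto\sigma(\cdot,y)\text{ is Lipschitz from }\T^d\text{ to }H^s(\T^d)\text{ for some }s>d/2,
\end{equation}
which holds when $d=1$ and $\sigma\in W^{2,\infty}$. The modulus $\omega$, with $\omega(0)=0$, is
\begin{equation}\label{eq:omega}
\omega(\eps)=\begin{cases}
\eps^\alpha\ \text{ if }d\ne4,\quad \eps^{1/2}\lambda(\eps)\ \text{ if }d=4,&\text{(a) under \eqref{B}},\\
\eps^\alpha\exp\big(C\lambda(\eps)^{3/4}\big),&\text{(b) under \eqref{S}},\\
\eps^{1/2},&\text{(c) under \eqref{S} and \eqref{H}}.
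\end{cases}
\end{equation}
The sampling error of a finite system is
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
0&\text{if }\nu=0,\\
\big(\log(N+1)\big)^{-1/2}&\text{if $\nu>0$, under \eqref{B}},\\
1/\log\log(m+16)&\text{if $\nu>0$, under \eqref{S}}.
\end{cases}
\end{equation}

\begin{thm}[\textbf{Main result, finite systems}]\label{thm:disc}
Let $d\ge1$ and let $(w^{(n)},X^{(n)}_0)$ satisfy \eqref{S} with a common $M$.
\begin{itemize}
\item (Compactness). Some subsequence is Cauchy for $\dist$.
\item (Stability). If $\eps$ is the distance between the data with indices $n$ and $n'$, then for $t\le t_*$,
\[
\E\,\dist\big[(w^{(n)},X^{(n)}(t)),(w^{(n')},X^{(n')}(t))\big]\le C\big(\omega(\eps)+\rho_n+\rho_{n'}\big).
\]
In particular, a Cauchy sequence stays Cauchy in expectation if $m_n\to\infty$ or $\nu=0$.
\end{itemize}
\end{thm}

The version with a continuum limit is Theorem~\ref{thm:main}, and its optimality is Theorem~\ref{thm:opt}. Together they address the three theoretical questions in \cite[Section 2.6]{Z1}: an explicit rate, sparse and $L^p$ weights, and higher dimensions with little regularity.

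\subsection{Summary of the new ideas}

\begin{itemize}
\item \textbf{(A coupling is a Markov chain).} We view a coupling as a reversible chain on the disjoint union of the two systems. Its generator almost commutes with $W$, and the quadratic transport cost is its Dirichlet form. This allows a Gr\"onwall argument along characteristics, in place of the hierarchy of observables used in \cite{Z1}.
\item \textbf{(Sparse regularity).} We label each agent by a random sample of its neighbourhood, to increasing depths. The average of the conditional expectations given the first $R$ labels commutes with $W$ up to $O(1/R)$. This gives compactness under \eqref{S} and the rate $1/\log\log m$.
\item \textbf{(Rigidity).} Error-correcting codes produce graphs on which every almost commuting coupling is close to the identity on a prescribed set of agents. These graphs give the matching lower bounds.
\end{itemize}

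\subsection{Non-exchangeable systems}

For identical weights, stability in Wasserstein distance and propagation of chaos go back to \cite{Do,Szn}. Limits on graphons were obtained in \cite{KM,BCW}, among many other works, by matching the agents with the points of the limit in advance.

The class \eqref{S} and its continuum form are due to Jabin, Poyato and Soler \cite{JPS}. For Lipschitz convolution kernels on $\R^d$ and independent initial data with regular densities, they proved that the empirical measure of the states converges along a subsequence. Their method of tree observables was developed further in \cite{JZ}. We use their propagation of independence, but our convergence concerns the states and the graph jointly.

The closest quantitative result is in \cite{Z2}, for dense and possibly adaptive weights. It bounds the error at time $t$ by $C\delta+C(\log N)^{-1/2}$, where $\delta$ is the initial error in a distance that combines transport with the unlabeled cut distance. That distance separates fractionally isomorphic graphs, so the bound gives no information when only $\dist$ is small. Its sampling term, transferred to the $L^2\to L^2$ norm by interpolation, becomes $(\log N)^{-1/4}$. See \cite{CP,FZ} for later work on adaptive weights.

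\subsection{Fractional isomorphism and regularity lemmas}

The graph part of $\dist$ is a variant of B\"oker's tree distance \cite{Bo}. It measures the failure of fractional isomorphism, a notion studied for graphs in \cite{Ti} and for graphons in \cite{GR}. For symmetric nonnegative weights in the class \eqref{S}, Amran, Gilat and Levie \cite{AGL} proved compactness in the action metric of \cite{BS} and in a transport distance between iterated degree measures. Compactness for $\dist$ asks in addition for Markov operators that almost intertwine the weights in operator norm.

Our proofs borrow several ideas. Lemma~\ref{lem:split} is related to the commutator inequalities for square roots in \cite{BK}. Uniform convexity is applied to Markov chains as in \cite{Ba,MN}. Lemma~\ref{lem:dense} is an operator norm form of the weak regularity lemma \cite{FK,Sze}. Lemma~\ref{lem:sparse} combines the iterated refinement of \cite{GR}, Maurey's sampling method \cite{Pi}, and the averaging of projections that underlies quasicentral approximate units \cite{Ar}. For the cut distance, lower bounds analogous to Theorem~\ref{thm:opt}(2) are in \cite{CF,KV}.

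\subsection{Conventions}

Probability spaces are standard, and $|x-y|$ is the geodesic distance on $\T^d$. Unmarked norms are $L^2$ norms or $L^2\to L^2$ operator norms, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $[A,W]=AW-WA$. For a function $g$ we write
\[
\nabla g(\xi,\eta)=g(\xi)-g(\eta),\qquad|\nabla X|(\xi,\eta)=|X(\xi)-X(\eta)|.
\]
Constants $C$ depend only on $d$, $M$, $t_*$, the $W^{1,\infty}$ norms of $\mu$ and $\sigma$, and in case (c) the bounds in \eqref{H}. They do not depend on $N$ or $\nu$.

\subsection{Main result}

\begin{defi}[\textbf{Networks}]
A network $\cN=(\I,\pi,w,X)$ consists of a probability space $(\I,\pi)$, a signed measure $w$ on $\I\times\I$, and a measurable map $X:\I\to\T^d$. It belongs to $\cS_M$ if both marginals of $|w|$ are at most $M\pi$, and to $\cB_M$ if $|w|\le M\pi\otimes\pi$. We write
\[
w(\rd\xi,\rd\zeta)=\pi(\rd\xi)\,w(\xi,\rd\zeta),\qquad Wg(\xi)=\int g(\zeta)\,w(\xi,\rd\zeta).
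\]
The distance $\dist$ between networks is given by Definition~\ref{def:disc}, where $\gamma$ ranges over the couplings of $\pi_1$ and $\pi_2$, the sum becomes $\int|X_1(\xi)-X_2(\eta)|\,\rd\gamma$, and $Tg(\xi)=\E_\gamma[g(\eta)\mid\xi]$.
\end{defi}

A finite system is the network on $[N]$ with $w=N^{-2}\sum w_{ij}\delta_{(i,j)}$. The classes $\cS_M$ and $\cB_M$ correspond to \eqref{S} and \eqref{B}, and we read \eqref{eq:omega} accordingly.

The extended Vlasov equation for $f(t,\xi)\in\mathcal P(\T^d)$ is
\begin{equation}\label{eq:vlasov}
\partial_tf+\operatorname{div}_x\Big(\Big[\mu(x)+\iint\sigma(x,y)\,f(t,\zeta,\rd y)\,w(\xi,\rd\zeta)\Big]f\Big)=\frac{\nu^2}2\Delta_xf .
\end{equation}
Solutions are measurable in $\xi$ and, for almost every $\xi$, weakly continuous in $t$ and distributional in $(t,x)$.

\begin{defi}[\textbf{Lift} \cite{Z1}]
The lift $[w,f]$ is the network on $\I\times\T^d$ with probability $\pi(\rd\xi)f(\xi,\rd x)$, weights $w(\rd\xi,\rd\zeta)f(\xi,\rd x)f(\zeta,\rd y)$, and state $(\xi,x)\mapsto x$.
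\end{defi}

\begin{thm}[\textbf{Main result}]\label{thm:main}
Let $d\ge1$, let $\mu,\sigma$ be Lipschitz, and let $\nu\ge0$.
\begin{itemize}
\item (Compactness). Every sequence in $\cS_M$ has a subsequence that converges for $\dist$ to a network in $\cS_M$ on an atomless space. The same holds for $\cB_M$.
\item (Well-posedness). The system \eqref{eq:sde} has a unique solution. So does \eqref{eq:vlasov} whenever $[w,f_0]\in\cS_M$.
\item (Stability). For two such solutions of \eqref{eq:vlasov} and $t\le t_*$,
\begin{equation}\label{eq:stab}
\dist\big([w,f(t)],[w',f'(t)]\big)\le C\,\omega\big(\dist([w,f_0],[w',f_0'])\big).
\end{equation}
For a solution $X$ of \eqref{eq:sde} whose weights $w^N$ satisfy \eqref{S},
\begin{equation}\label{eq:mfl}
\E\,\dist\big((w^N,X(t)),[w,f(t)]\big)\le C\,\omega\big(\dist((w^N,X_0),[w,f_0])\big)+C\rho .
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}[\textbf{Optimality}]\label{thm:opt}
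Below, $c>0$ does not depend on $\eps$ or $N$.
\begin{enumerate}
\item Let $\nu=0$ and $\mu=0$. For arbitrarily small $\eps$ there are a kernel with $\|\sigma\|_{W^{1,\infty}}\le C(d)$ and two finite systems, satisfying \eqref{B} with $M=1$, whose distance is at most $\eps$ at time $0$ and at least $c\eps^\alpha$ at time $1$. With $\eps^{1/2}$ in place of $\eps^\alpha$, the kernel can be taken constant.
\item Let $\mu=\sigma=0$ and $\nu,t>0$. For infinitely many $N$ there are weights satisfying \eqref{B} with $M=3$ such that, for all initial data and every deterministic network $\cN$,
\[
\E\,\dist\big((w,X(t)),\cN\big)\ge c\,(\log N)^{-1/2}.
\]
\item The same holds with the lower bound $c/\log\log N$ for weights satisfying \eqref{S} with $M=160$ and $\sqrt N\le m\le N$.
\item Let $d=1$, $\nu=0$ and $\mu=0$. There are a smooth kernel and a sequence of finite systems with $N\to\infty$ and $\sup N^{-2}\sum|w_{ij}|^p<\infty$ for every $p<\infty$, which is Cauchy at time $0$ and not Cauchy at time $3$.
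\end{enumerate}
\end{thm}

\subsection{Organization of the article}

Section~\ref{sec:picture} states the intermediate results, deduces Theorems~\ref{thm:disc} and~\ref{thm:main} from them, and lists what remains open. Section~\ref{sec:technical} proves these results. The examples for Theorem~\ref{thm:opt} are in Appendix~\ref{sec:examples}.

\section{The overall picture and the proof of Theorem~\ref{thm:main}}\label{sec:picture}

\subsection{Extensions and characteristics}

\begin{lem}\label{lem:basic}
For networks in $\cS_M$ the following hold.
\begin{enumerate}
\item For a separable Banach space $\cY$, the operators $W$ and $W^*$ have norm at most $M$ on $L^2(\I;\cY)$, and Markov operators are contractions.
\item $\dist$ is a pseudometric bounded by $\sqrt d+4M$.
\item Let $\Psi:\I\to\I'$ preserve measure and let $Jg=g\circ\Psi$. If $W=JW'J^*$ and $X=X'\circ\Psi$, then $\dist(\cN,\cN')=0$.
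\end{enumerate}
\end{lem}

The \emph{extension} of $\cN$ by a probability space $(\Omega,\Pb)$ is the network $(\I\times\Omega,\pi\otimes\Pb,w\otimes\Pb\otimes\Pb,X)$. By (3) it is at distance zero from $\cN$. A random label attached to each $\xi\in\I$ is a measurable function on an extension, and we pass to extensions without changing notation. Define
\[
F[X](\xi)=\mu(X(\xi))+\int\sigma(X(\xi),X(\zeta))\,w(\xi,\rd\zeta).
\]

\begin{lem}[\textbf{Characteristics}]\label{lem:char}
Let $[w,f_0]\in\cS_M$.
\begin{enumerate}
\item On the extension of $[w,f_0]$ by Wiener space, the equation
\begin{equation}\label{eq:char}
X(t)=X(0)+\nu B(t)+\int_0^tF[X(s)]\,\rd s
\end{equation}
has a unique solution. Its law $f(t,\xi)$, given the original index $\xi$, is the unique solution of \eqref{eq:vlasov}. The network with state $X(t)$ is at distance zero from $[w,f(t)]$.
\item Let $X$ solve \eqref{eq:sde} under \eqref{S}, and let $f^N$ solve \eqref{eq:vlasov} on $[N]$ with the same weights and $f^N_0(i)=\delta_{X_i(0)}$. There are independent $\bar X_i(t)$ with laws $f^N(t,i)$ such that
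\[
\frac1N\sum_i\E|X_i(t)-\bar X_i(t)|\le Cm^{-1/2},\qquad t\le t_* .
\]
\end{enumerate}
\end{lem}

\subsection{Almost commuting operators and the Vlasov flow}

The next lemma splits $W$ into a part that respects the energy $\|A^{1/2}g\|$ and a small remainder.

\begin{lem}[\textbf{Splitting}]\label{lem:split}
Let $A$ and $W$ be bounded operators on a Hilbert space, with $A=A^*\ge\eps>0$ and $\|[A,W]\|\le\eps$. Then $W=W'+W''$, where:
\begin{enumerate}
\item $\|A^{1/2}W'A^{-1/2}\|\le\|W\|$ and $\|A^{1/2}W''\|\le2\sqrt\eps$;
\item $\|A^{1/2}W'A^{-1/2}\|_\HS\le\|W\|_\HS$ and $\|W''\|_\HS\le\|W\|_\HS$;
\item for each $\tau>0$, $A^{1/2}W''=Q_1+Q_2$ with $\|Q_1\|\le2\eps\sqrt\tau$ and $\|Q_2\|_\HS\le\tau^{-1/2}\|W\|_\HS$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:stab}
Estimate \eqref{eq:stab} holds in each of the cases (a), (b), (c).
\end{prop}

\subsection{Random labels and regularity lemmas}

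\begin{lem}[\textbf{Regularity, bounded weights}]\label{lem:dense}
Assume \eqref{B} and let $1\le k\le N$. There is a random label $\ell$ on $[N]$, with at most $e^{10k}$ values, such that the conditional expectation $E$ given $\ell$ satisfies $\|W-EWE\|\le3M/\sqrt k$.
\end{lem}

Sparse weights cannot be approximated in this way, as $W=I$ shows. We look instead for an operator of finite rank that almost commutes with $W$.

Let $\cN\in\cS_M$ and $K=M+3$. An \emph{outgoing probe} from $\xi$ is a random pair $(s,\zeta)\in\{1,-1,0\}\times\I$ with law
\[
\frac1K\Big[\delta_1\otimes\big(w^+(\xi,\cdot)+\pi\big)+\delta_{-1}\otimes\big(w^-(\xi,\cdot)+\pi\big)+\big(M+1-|w|(\xi,\I)\big)\,\delta_0\otimes\pi\Big].
\]
Three properties can be read from this formula.
\begin{itemize}
\item[(P1)] $K\,\E[s\,g(\zeta)]=Wg(\xi)$.
\item[(P2)] The law dominates $K^{-1}\delta_s\otimes\pi$ for each $s$.
\item[(P3)] If $\xi$ has law $\pi$, then the law of $\zeta$ is at most $2\pi$.
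\end{itemize}
An \emph{incoming probe} is defined from the transpose of $w$. It has the same properties, with $W^*$ in (P1).

\begin{defi}[\textbf{Iterated labels}]\label{def:labels}
Fix $R\ge1$. Divide $\T^d$ into cubes of side $1/R$, and let $\Lambda_0$ be the set of their centres. The label $\ell_0$ of $\xi$ is the centre of the cube containing $X(\xi)$ with probability $1-1/R$, and a uniform element of $\Lambda_0$ otherwise.

For $1\le r\le R$, the label $\ell_r$ of $\xi$ consists of $\ell_{r-1}$ and a list of \emph{records}. For each $0\le u<r$ we draw $4^{r-u}$ outgoing and $4^{r-u}$ incoming probes $(s,\zeta)$ from $\xi$. For each probe we record $(s,\ell_u')$, where $\ell'_u$ is a fresh label of level $u$ of $\zeta$. Given $\xi$, the records and $\ell_{r-1}$ are independent.
\end{defi}

The label $\ell_r$ takes values in a finite set $\Lambda_r$ that does not depend on the network. Any map $\ell:\I\to\Lambda_{R-1}$ determines $\ell_0,\dots,\ell_{R-1}$ by projection. Let $E_r$ be the conditional expectation given $\ell_r$, and put
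\[
P=\frac1R\sum_{r=0}^{R-1}E_r .
\]
The \emph{quotient} $\cN/\ell$ is the network on $\Lambda_{R-1}$ whose probability and weights are the images of $\pi$ and $w$, and whose state is the projection to $\Lambda_0\subset\T^d$.

\begin{lem}[\textbf{Regularity, sparse weights}]\label{lem:sparse}
Let $\cN\in\cS_M$.
\begin{enumerate}
\item For $r\le R$, each element of $\Lambda_r$ has probability at least $\kappa_R=(KR^{d+1})^{-16^R}$.
\item The label $\ell=\ell_{R-1}$ satisfies
\begin{equation}\label{eq:good}
\|[P,W]\|\le\frac{16K}R,\qquad\int|X-\ell_0|\,\rd\pi\le\frac{2\sqrt d}R .
\end{equation}
\item For any map $\ell:\I\to\Lambda_{R-1}$ satisfying \eqref{eq:good}, we have $\dist(\cN,\cN/\ell)\le C/R$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:pert}
Let two networks of $\cS_M$ have the same finite index set and the same state map. Suppose that their probabilities $p,p'$ are at least $\kappa$ at each point and that $\|p-p'\|_{\ell^1}+\|w-w'\|_{\ell^1}\le\delta$. Then their distance is at most $C\kappa^{-3/2}\delta$.
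\end{lem}

\subsection{Compactness, sampling, and the proof of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:compact}
The compactness statement of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{prop}[\textbf{Sampling}]\label{prop:sample}
Let $X_1,\dots,X_N$ be independent with laws $f(1),\dots,f(N)$. Then $\E\,\dist((w,X),[w,f])$ is at most $C(\log(N+1))^{-1/2}$ under \eqref{B}, and at most $C/\log\log(m+16)$ under \eqref{S}.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:disc}]
Compactness is Proposition~\ref{prop:compact}. Well-posedness is classical for \eqref{eq:sde} and is Lemma~\ref{lem:char}(1) for \eqref{eq:vlasov}. Estimate \eqref{eq:stab} is Proposition~\ref{prop:stab}.

Let $f^N$ and $\bar X$ be as in Lemma~\ref{lem:char}(2). We claim that
\begin{equation}\label{eq:self}
\E\,\dist\big((w^N,X(t)),[w^N,f^N(t)]\big)\le C\rho .
\end{equation}
If $\nu=0$, then $f^N(t,i)=\delta_{X_i(t)}$ and the left side vanishes. If $\nu>0$, the identity coupling gives
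\[
\E\,\dist\big((w^N,X(t)),(w^N,\bar X(t))\big)\le Cm^{-1/2}\le C\rho,
\]
and Proposition~\ref{prop:sample} applies to $\bar X(t)$. This proves \eqref{eq:self}.

The network $[w^N,f_0^N]$ is at distance zero from $(w^N,X_0)$. Hence \eqref{eq:stab}, \eqref{eq:self} and the triangle inequality give \eqref{eq:mfl}. Using \eqref{eq:self} for both systems gives Theorem~\ref{thm:disc}.
\end{proof}

\subsection{Conclusions and perspectives}

By Theorem~\ref{thm:opt}, the rates \eqref{eq:rho} are optimal up to constants. The modulus \eqref{eq:omega} is optimal up to constants in case (c), and in case (a) when $d\neq4$. The exponent is optimal in every case. The following points are not settled here.
\begin{itemize}
\item We do not know whether a factor growing as $\eps\to0$ is needed in case (b), or in case (a) when $d=4$.
\item Our estimates are uniform in $\nu\ge0$, and the examples in Theorem~\ref{thm:opt}(1) and (4) have $\nu=0$. A fixed positive noise might improve the modulus or restore stability for $L^p$ weights.
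\item As in \cite{Z1}, the state space is a torus. We have not treated $\R^d$.
\end{itemize}

\section{Proofs of the intermediate results}\label{sec:technical}

\subsection{Extensions and characteristics}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
By Cauchy--Schwarz,
\[
\|Wg(\xi)\|_\cY^2\le M\int\|g(\zeta)\|_\cY^2\,|w|(\xi,\rd\zeta).
\]
Integrating and using the second marginal of $|w|$ gives (1). The other operators are treated in the same way. The bound in (2) follows. For the triangle inequality, glue two couplings, so that their Markov operators compose, and write
\[
W_1T_{12}T_{23}-T_{12}T_{23}W_3=(W_1T_{12}-T_{12}W_2)T_{23}+T_{12}(W_2T_{23}-T_{23}W_3),
\]
and likewise for the last term of $\dist$. For (3), take $T=J$ and use $J^*J=I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
(1) The map $F$ is Lipschitz for the $L^\infty$ distance, so Picard iteration solves \eqref{eq:char} uniquely. The interaction term depends only on the state and the original index $\xi$. Given $\xi$, the process $X$ therefore solves an SDE whose drift is the bracket in \eqref{eq:vlasov}. By It\^o's formula, $f$ solves \eqref{eq:vlasov}.

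Conversely, any solution of \eqref{eq:vlasov} defines a bounded drift that is Lipschitz in $x$. The linear Fokker--Planck equation with this drift has only one solution, namely the law of the associated SDE. That SDE then solves \eqref{eq:char}, which proves uniqueness. The last claim is Lemma~\ref{lem:basic}(3) with $\Psi=(\xi,X(t))$.

(2) This is the argument of \cite{Szn,JPS}. Let $\bar X_i$ start at $X_i(0)$ and be driven by $B_i$, with the drift of \eqref{eq:vlasov} at $\xi=i$. These processes are independent and have laws $f^N(t,i)$. Put
\[
Z_i=\frac1N\sum_jw_{ij}\Big(\sigma(\bar X_i,\bar X_j)-\int\sigma(\bar X_i,y)\,f^N(t,j,\rd y)\Big).
\]
Given $\bar X_i$, the terms with $j\ne i$ are independent and centred. Hence $\E|Z_i|\le CN^{-1}(\sum_jw_{ij}^2)^{1/2}$, and $\frac1N\sum_i\E|Z_i|\le Cm^{-1/2}$. By \eqref{S}, the function $e(t)=\frac1N\sum_i\E|X_i-\bar X_i|$ satisfies
\[
e(t)\le C\int_0^t\big(e(s)+m^{-1/2}\big)\,\rd s .
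\]
Gr\"onwall's lemma concludes.
\end{proof}

\subsection{Almost commuting operators and the Vlasov flow}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Integrating the derivative of $s\mapsto e^{-sA}We^{-sA}$ gives $W=W'+W''$ with
\[
W'=2\int_0^\infty e^{-sA}WAe^{-sA}\,\rd s,\qquad W''=\int_0^\infty e^{-sA}[A,W]e^{-sA}\,\rd s .
\]
We have
\[
\langle h,A^{1/2}W'A^{-1/2}g\rangle=2\int_0^\infty\langle A^{1/2}e^{-sA}h,\,WA^{1/2}e^{-sA}g\rangle\,\rd s
\]
and $2\int_0^\infty\|A^{1/2}e^{-sA}g\|^2\,\rd s=\|g\|^2$. Cauchy--Schwarz gives the first bound in (1). The integrand of $A^{1/2}W''$ has norm at most $\eps s^{-1/2}e^{-\eps s}$, which gives the second.

On the Hilbert space of Hilbert--Schmidt operators, left and right multiplication by $A$ are commuting positive operators $a$ and $b$. In these terms,
\[
A^{1/2}W'A^{-1/2}=\frac{2\sqrt{ab}}{a+b}\,W,\qquad W''=\frac{a-b}{a+b}\,W .
\]
Both multipliers are bounded by $1$, which proves (2).

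For (3), cut the integral for $A^{1/2}W''$ at $s=\tau$. The first part has norm at most $2\eps\sqrt\tau$. The second equals $A^{1/2}e^{-\tau A}W''e^{-\tau A}$, and (2) bounds it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Take any $\eps$ larger than the initial distance, and a coupling $\gamma$ of the initial lifts with cost at most $\eps$. Since $\dist$ is bounded, we may assume that $\eps$ is small. As $\omega$ is continuous, it suffices to bound the distance at time $t$ by $C\omega(\eps)$.

\smallskip
\emph{Step 1: doubling.} Extend both networks by Wiener space, and extend $\gamma$ by giving the same Brownian path to both sides. This replaces $T$ by $T\otimes I$ and $W_n$ by $W_n\otimes\E$, so the cost is unchanged. On $\I=\I_1\sqcup\I_2$, with $\pi=\frac12(\pi_1+\pi_2)$, set
\[
W=\begin{pmatrix}W_1&0\\0&W_2\end{pmatrix},\qquad S=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad L=I-S .
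\]
The doubled network is in $\cS_M$, and $\|W\|_\HS\le2M$ in case (a). The operator $S$ is self-adjoint and Markov. It corresponds to the symmetrization $\Gamma$ of $\gamma$, and
\[
\|[L,W]\|\le\eps,\qquad\|\nabla g\|^2_{L^2(\Gamma)}=2\langle g,Lg\rangle .
\]

Let $X(t)$ solve \eqref{eq:char} on $\I$, and put $D(t)=\|\,|\nabla X(t)|\,\|_{L^2(\Gamma)}$. By Lemma~\ref{lem:char}(1), the distance at time $t$ is at most $D(t)+\eps$. Also $D(0)^2\le\sqrt d\,\eps$.

Write $g_x=\sigma(x,X(s))$, a function on $\I$. When $\xi$ and $\eta$ carry the same Brownian path, \eqref{eq:char} and the Lipschitz bounds give, at $(\xi,\eta)$,
\begin{equation}\label{eq:gron}
|\nabla X(t)|\le|\nabla X(0)|+\int_0^t\Big(C|\nabla X(s)|+\sup_x|\nabla Wg_x|\Big)\rd s .
\end{equation}
By continuity, the supremum may be restricted to dyadic points $x$. We estimate each component of $\sigma$ separately.

In cases (a) and (c) we show that
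\begin{equation}\label{eq:force}
\big\|\sup_x|\nabla Wg_x|\big\|_{L^2(\Gamma)}\le C\big(D+\omega(\eps)\big).
\end{equation}
Then \eqref{eq:gron} and Gr\"onwall's lemma finish the proof. We apply Lemma~\ref{lem:split} with $A=L+\eps$, and note that
\[
\|\nabla g\|_{L^2(\Gamma)}\le\sqrt2\,\|A^{1/2}g\|,\qquad\|A^{1/2}g\|^2=\tfrac12\|\nabla g\|_{L^2(\Gamma)}^2+\eps\|g\|^2 .
\]

\smallskip
\emph{Step 2: case (c).} Lemma~\ref{lem:split}(1) gives
\[
\|A^{1/2}Wg\|\le M\|A^{1/2}g\|+2\sqrt\eps\,\|g\|.
\]
Summing squares over an orthonormal basis extends this, up to a constant, to functions with values in $H^s$. Apply it to $g(\xi)=\sigma(\cdot,X(\xi))$. By \eqref{H}, the right side is at most $C(D+\sqrt\eps)$. The embedding $H^s\subset L^\infty$ gives \eqref{eq:force}.

\smallskip
\emph{Step 3: case (a).} Let $Q$ be an operator with values in $L^2(\Gamma)$, and let $(h_l)$ be a countable family with $\|h_l\|\le r$. Then
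\begin{equation}\label{eq:max}
\big\|\sup_l|Qh_l|\big\|\le r\|Q\|_\HS,\qquad\big\|\max_{l\le n}|Qh_l|\big\|\le r\sqrt n\,\|Q\| .
\end{equation}
The first bound is Cauchy--Schwarz applied to the kernel of $Q$, and the second follows by summing squares.

We have $\|A^{1/2}g_x\|\le C(D+\sqrt\eps)$ for every $x$. The first bound in \eqref{eq:max}, with $Q=\nabla W'A^{-1/2}$, and Lemma~\ref{lem:split}(2) give
\[
\big\|\sup_x|\nabla W'g_x|\big\|\le C(D+\sqrt\eps).
\]
For a family of $n$ functions of norm at most $r$, Lemma~\ref{lem:split}(3) with $\tau=1/(\eps\sqrt n)$ and both bounds in \eqref{eq:max} give
\begin{equation}\label{eq:quarter}
\big\|\max_{l\le n}|\nabla W''h_l|\big\|\le Cr\big(\sqrt n\,\eps\sqrt\tau+\tau^{-1/2}\big)\le Cr\,n^{1/4}\sqrt\eps .
\end{equation}

Let $x_j$ be the lower corner of the dyadic cube of side $2^{-j}$ that contains $x$, and write
\[
g_x=g_{x_0}+\sum_{j=1}^J(g_{x_j}-g_{x_{j-1}})+(g_x-g_{x_J}).
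\]
As $x$ varies, the $j$th term ranges over $2^{jd}$ functions of norm at most $C2^{-j}$, and \eqref{eq:quarter} applies. The last term has norm at most $C2^{-J}$, and we use $\|\nabla W''\|_\HS\le C$. Thus
\[
\big\|\sup_x|\nabla W''g_x|\big\|\le C\sqrt\eps\sum_{j=0}^J2^{j(d/4-1)}+C2^{-J}.
\]
Choosing $2^{-J}$ comparable to $\eps^\alpha$ proves \eqref{eq:force}.

\smallskip
\emph{Step 4: case (b), choice of a norm.} Without a Hilbert--Schmidt bound, we control the supremum in $x$ by a uniformly convex norm on measures. Put
\[
\lambda=\log(1/\eps),\qquad q=2d\lambda,\qquad p=q/(q-1).
\]
Let $\cY$ be the dual of $W^{1,q}(\T^d)$, the latter normed by $(\|\phi\|_q^q+\sum_k\|\partial_k\phi\|_q^q)^{1/q}$. The constant in Morrey's inequality is bounded for $q\ge2d$. Since $\eps^{-d/q}=e^{1/2}$, we have $r^{1-d/q}\le2(r+\eps)$ for all $r\ge0$. Therefore
\begin{equation}\label{eq:morrey}
\|\delta_x\|_\cY\le C,\qquad\|\delta_x-\delta_y\|_\cY\le C(|x-y|+\eps),\qquad\|\cdot\|_\cY\le C\|\cdot\|_{H^{-1}} .
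\end{equation}
Let $U=W\delta_X:\I\to\cY$. Since $\|\sigma(x,\cdot)\|_{W^{1,q}}\le C$,
\begin{equation}\label{eq:U}
\sup_x|\nabla Wg_x|\le C\|\nabla U\|_\cY .
\end{equation}

For $1<p\le2$, the space $L^p$ satisfies the inequality \cite{BCL}
\[
\|u+v\|^2+\|u-v\|^2\ge2\|u\|^2+2(p-1)\|v\|^2 .
\]
The space $\cY$ is a quotient of an $L^p$ space. Lifting $u+v$ and $u-v$ with almost minimal norms shows that it satisfies the same inequality. Consequently $t\mapsto\|u+tv\|^2-(p-1)t^2\|v\|^2$ is convex. If $u^*$ is a subgradient of $\|\cdot\|^2$ at $u$, then
\[
\|u+v\|^2\ge\|u\|^2+u^*(v)+(p-1)\|v\|^2 .
\]
Taking $u=\E Z$ and $v=Z-\E Z$ gives Ball's inequality \cite{Ba} for $\cY$-valued random variables:
\begin{equation}\label{eq:ball}
\|\E Z\|_\cY^2+q^{-1}\,\E\|Z-\E Z\|_\cY^2\le\E\|Z\|_\cY^2 .
\end{equation}

\smallskip
\emph{Step 5: case (b), resolvents.} For $j\ge0$ let $G_j=(I+2^jL)^{-1}$. This is the self-adjoint Markov operator obtained by applying $S$ a geometric number of times with mean $2^j$. Let $\Gamma_j$ be its coupling, and put $D_j=\|\,|\nabla X|\,\|_{L^2(\Gamma_j)}$. Then \eqref{eq:gron} holds $\Gamma_j$-almost everywhere.

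We have $\Gamma_0\ge\Gamma/4$, so $D\le2D_0$. The triangle inequality gives $\int|\nabla X(0)|\,\rd\Gamma_j\le2^j\eps$, so
\begin{equation}\label{eq:Dj}
D_j(0)\le C\min\{1,2^j\eps\}^{1/2}.
\end{equation}
In this step, norms of $\cY$-valued functions are those of $L^2(\pi;\cY)$, and $\|\cdot\|_j$ is the norm of $L^2(\Gamma_j;\cY)$.

First we claim that
\begin{equation}\label{eq:bj}
b_j:=\|(I-G_j)U\|\le CD_j+C\min\{1,2^j\eps\}^\alpha .
\end{equation}
Write $(I-G_j)U=W(I-G_j)\delta_X-Z$ with $Z=[G_j,W]\delta_X$. By Lemma~\ref{lem:basic}(1) and \eqref{eq:morrey}, the first term has norm at most $C(D_j+\eps)$. Each $Z(\xi)$ is a measure of total variation at most $2M$, which settles the case $2^j\eps\ge1$.

Otherwise put $r=(2^j\eps)^\alpha\ge\eps$, and let $h_r$ be the Gaussian kernel with Fourier coefficients $e^{-r^2|k|^2}$. By \eqref{eq:morrey}, $\|Z-h_r*Z\|\le Cr$. Since $[G_j,W]=-2^jG_j[L,W]G_j$, every Fourier coefficient of $Z$ has $L^2(\pi)$ norm at most $2^j\eps$. The last bound in \eqref{eq:morrey} gives
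\[
\|h_r*Z\|^2\le C(2^j\eps)^2\sum_{k\in\Z^d}\frac{e^{-2r^2|k|^2}}{1+|k|^2}\le C(2^j\eps)^2\,r^{2-\max\{d,4\}}=Cr^2 .
\]
This proves \eqref{eq:bj}.

Next, for $k>j$ and $V\in L^2(\pi;\cY)$ we claim that
\begin{equation}\label{eq:smooth}
\|\nabla G_kV\|_j\le\sqrt{2q}\;2^{(j-k)/2}\|V\| .
\end{equation}
Put $\theta=2^{j-k}$ and $V'=G_kV$. The resolvent identity reads $V'=G_j(\theta V+(1-\theta)V')$. Fix $\xi$ and draw $\eta$ from the kernel of $G_j$. The random vector equal to $V(\eta)$ with probability $\theta$, and to $V'(\eta)$ otherwise, has mean $V'(\xi)$. Apply \eqref{eq:ball} to it and integrate in $\xi$:
\[
\|V'\|^2+\frac{1-\theta}q\|\nabla V'\|_j^2\le\theta\|V\|^2+(1-\theta)\|V'\|^2 .
\]
Since $\theta\le1/2$, this proves \eqref{eq:smooth}.

Because $G_k-G_{k+1}=G_{k+1}(I-G_k)$, we have
\[
U=(I-G_j)U+\sum_{k=j}^{J-1}G_{k+1}(I-G_k)U+G_JU .
\]
Apply \eqref{eq:smooth} and let $J\to\infty$. This gives
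\begin{equation}\label{eq:sum}
\|\nabla U\|_j\le C\sqrt q\,\sum_{k\ge j}2^{(j-k)/2}b_k .
\end{equation}

Finally put $\beta=\alpha-\lambda^{-1/4}$, which is positive for small $\eps$, and $\mathcal D=\sup_j2^{-\beta j}D_j$. By \eqref{eq:Dj}, $\mathcal D(0)\le C\eps^\beta$. By \eqref{eq:bj}, $b_k\le C2^{\beta k}(\mathcal D+\eps^\beta)$. Hence \eqref{eq:sum} yields
\[
2^{-\beta j}\|\nabla U\|_j\le\frac{C\sqrt q}{1/2-\beta}(\mathcal D+\eps^\beta)\le C\lambda^{3/4}(\mathcal D+\eps^\beta).
\]
Insert this and \eqref{eq:U} in \eqref{eq:gron}. Gr\"onwall's lemma gives $\mathcal D(t)\le C\eps^\beta e^{C\lambda^{3/4}}$. As $\eps^\beta=\eps^\alpha e^{\lambda^{3/4}}$ and $D\le2\mathcal D$, case (b) follows.
\end{proof}

\subsection{Random labels and regularity lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $v_1,\dots,v_k$ be orthonormal right singular vectors of $W$ for its $k$ largest singular values, and let $\Pi$ project onto their span. Then $\|W(I-\Pi)\|\le M/\sqrt k$. By Bessel's inequality, the vector $a(i)=(Wv_l(i))_{l\le k}$ satisfies $|a(i)|\le M$.

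Round each coordinate of $a(i)$ to one of the two nearest multiples of $M/\sqrt k$, independently and without bias. The result $\tilde a$ satisfies $|\tilde a|\le2M$. The number of its possible values is at most
\[
\#\{z\in\Z^k:|z|^2\le4k\}\le e^{4k}\Big(\sum_{n\in\Z}e^{-n^2}\Big)^k\le e^{5k}.
\]
For a unit vector $g$ and $c_l=\langle g,v_l\rangle$, we have $W\Pi g=c\cdot a$. Independence of the roundings gives $\|c\cdot(a-\tilde a)\|\le M/(2\sqrt k)$. Thus $\|(I-E)W\|\le3M/(2\sqrt k)$ for any label that determines $\tilde a$.

Repeat the construction for $W^*$, and let $\ell$ be the pair of rounded vectors. Then
\[
\|W-EWE\|\le\|(I-E)W\|+\|(I-E)W^*\|\le3M/\sqrt k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
(1) Let $p_r$ be the smallest probability of an element of $\Lambda_r$. Then $p_0\ge R^{-d-1}$. By (P2), for every $\xi$, a record of level $u$ takes each value with probability at least $p_u/K$. Hence
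\[
\frac{p_r}K\ge\frac{p_{r-1}}K\prod_{u<r}\Big(\frac{p_u}K\Big)^{2\cdot4^{r-u}} .
\]
Since $16^{r-1}+2\sum_{u<r}4^{r-u}16^u\le16^r$, induction gives $p_r/K\ge(KR^{d+1})^{-16^r}$.

(2) The bound on $\int|X-\ell_0|\,\rd\pi$ is immediate from the definition. Let $u<r$ and $g=\phi(\ell_u)$. Average $Ks\,\phi(\ell_u')$ over the $4^{r-u}$ outgoing records of level $u$ that are added in $\ell_r$. This average is a function of $\ell_r$. By (P1), its mean given $\xi$ is $Wg(\xi)$. By independence and (P3), its mean square error is at most $2K^24^{u-r}\|g\|^2$. Incoming records do the same for $W^*$. Therefore
\begin{equation}\label{eq:band}
\|(I-E_r)WE_u\|\le2K2^{u-r},\qquad\|(I-E_r)W^*E_u\|\le2K2^{u-r}.
\end{equation}

Define $\Delta_0=E_0$, $\Delta_r=E_r-E_{r-1}$ for $0<r<R$, and $\Delta_R=I-E_{R-1}$. These are mutually orthogonal projections with sum $I$, and $P=\sum_r(1-r/R)\Delta_r$. Thus
\[
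[P,W]=\sum_{r,u}\frac{u-r}R\,\Delta_rW\Delta_u .
\]
If $|r-u|=n\ge1$, then $\|\Delta_rW\Delta_u\|\le4K2^{-n}$. This follows from \eqref{eq:band} for $n\ge2$, and from $\|W\|\le M$ for $n=1$. Blocks with a fixed value of $r-u$ act on orthogonal subspaces and have orthogonal ranges, so their sum obeys the same bound. Hence
\[
\|[P,W]\|\le\frac2R\sum_{n\ge1}4Kn2^{-n}=\frac{16K}R .
\]

(3) Let $J\phi=\phi\circ\ell$. The quotient has operator $\bar W=J^*WJ$, and $PJJ^*=P=JJ^*P$. The Markov operator $T=PJ$ therefore satisfies
\[
WT-T\bar W=[W,P]J,\qquad T^*W-\bar WT^*=J^*[P,W].
\]
Since $P$ fixes all functions of $\ell_0$, the coupling of $T$ pairs $\xi$ with a point of the quotient whose state is $\ell_0(\xi)$. Its transport cost is $\int|X-\ell_0|\,\rd\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
Choose a coupling of $p$ and $p'$ with mass at most $\delta$ off the diagonal. Its transport cost is at most $\sqrt d\,\delta$. As matrices acting on $\ell^\infty$, both $T$ and $T^*$ are within $2\delta/\kappa$ of the identity. The matrices $w(a,b)/p(a)$ and $w'(a,b)/p'(a)$ have norm at most $M$ and differ by at most $(1+M)\delta/\kappa$. So the two operators in the definition of $\dist$ have norm at most $C\delta/\kappa$ on $\ell^\infty$. We conclude with $\|g\|\le\|g\|_\infty\le\kappa^{-1/2}\|g\|$.
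\end{proof}

\subsection{Compactness and sampling}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $\cN_n\in\cS_M$. For every $R$, draw on $\cN_n$ the label $\ell_{R-1}$ of Definition~\ref{def:labels}. Call it $\ell^R$, and call its set of values $\Lambda^R$. The map $\Psi_n=(X,\ell^1,\ell^2,\dots)$ takes values in the compact metrizable space
\[
\I=\T^d\times\prod_{R\ge1}\Lambda^R .
\]
Along a subsequence, the images of $\pi_n$, $w_n$ and $|w_n|$ converge weakly to measures $\pi$, $w$ and $\tilde w\ge|w|$. The marginals of $\tilde w$ are at most $M\pi$. If $\cN_n\in\cB_M$, then $\tilde w\le M\pi\otimes\pi$. Taking the first coordinate as state gives a network $\cN$ in the required class. An extension by $[0,1]$ makes it atomless.

Fix $R$, and use the coordinate $\ell^R$ as a label on $\cN$. Its level sets are both open and closed, so the probabilities and weights of $\cN_n/\ell^R$ converge to those of $\cN/\ell^R$. By Lemmas~\ref{lem:sparse}(1) and~\ref{lem:pert},
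\[
\dist(\cN_n/\ell^R,\cN/\ell^R)\to0 .
\]

We check that \eqref{eq:good} passes to the limit. This is clear for its second bound. For continuous $g$ on $\I$, the function $P_n(g\circ\Psi_n)$ depends only on $\ell^R$. Its finitely many values converge to those of $Pg$, because all level sets have probability at least $\kappa_R$. For continuous $g$ and $h$, it follows that
\[
\langle h,[P,W]g\rangle=\int(Ph\otimes g-h\otimes Pg)\,\rd w
\]
is the limit of the corresponding quantities on $\cN_n$. It is thus at most $(16K/R)\|g\|\|h\|$ in absolute value. Density of continuous functions gives the first bound in \eqref{eq:good}.

Lemma~\ref{lem:sparse}(3) now yields $\limsup_n\dist(\cN_n,\cN)\le C/R$ for every $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample} under \eqref{B}]
Let $k=\lceil\frac1{40}\log(N+1)\rceil$. Attach the label $\ell$ of Lemma~\ref{lem:dense} to the index $i$ in both $(w,X)$ and $[w,f]$. Let $p_i$ be its law given $i$. It does not depend on the states, so $\ell$ has the same law in the two networks.

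Divide $\T^d$ into $k^d$ cubes. For a label $a$ and a cube $Q$, the probabilities of the pair $(a,Q)$ in the two networks differ by
\[
\frac1N\sum_ip_i(a)\big(\one_Q(X_i)-f(i,Q)\big).
\]
The expected absolute value of this sum is at most $N^{-1/2}$. Couple the networks so that the labels always agree and, given the label, the cubes agree with maximal probability. The expected transport cost is at most $C/k+Ck^de^{10k}N^{-1/2}$.

Let $J_1,J_2$ be the pullbacks by $\ell$. Then $TJ_2=J_1$ and $T^*J_1=J_2$. The operators $E_nW_nE_n$ equal $J_n\bar WJ_n^*$ with the same matrix $\bar W$, so $T$ and $T^*$ intertwine them exactly. By Lemma~\ref{lem:dense}, the operator terms of $\dist$ total at most $12M/\sqrt k$. The choice of $k$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample} under \eqref{S}]
We may assume that $m$ is large. Fix $R$, and let $\mathbf p,\mathbf p'$ be the laws of $\ell_R$ in $(w,X)$ and in $[w,f]$. The law of $\ell_R$ determines the quotient by $\ell_{R-1}$. Indeed, if $(s,\ell'_{R-1})$ is the first outgoing record of level $R-1$, then (P1) shows that the weights of the quotient are
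\[
\bar w(a,b)=K\,\E\big[s\,\one_{\ell_{R-1}=a}\one_{\ell'_{R-1}=b}\big].
\]
Lemmas~\ref{lem:sparse} and~\ref{lem:pert} therefore give
\begin{equation}\label{eq:inv}
\dist\big((w,X),[w,f]\big)\le C/R+C\kappa_R^{-3/2}\|\mathbf p-\mathbf p'\|_{\ell^1}.
\end{equation}

Let $b(x)$ be the law of $\ell_0$ for an agent with state $x$. In $(w,X)$, the label $\ell_r$ of $i$ has a law of the form $b(X_i)\otimes q_i^r$, where $q_i^r$ is the law of all its records and depends on $X$. In $[w,f]$, the label of $(i,x)$ has law $b(x)\otimes\bar q_i^r$, where $\bar q_i^r$ is deterministic. Put
\[
e_r=\E\,\frac1N\sum_i\|q_i^r-\bar q_i^r\|_{\ell^1},\qquad e_0=0 .
\]

Let $\theta_i(s,j)$ be the law of an outgoing probe from $i$, or of an incoming one. In the two networks, a record of level $u$ has the respective laws
\[
\sum_j\theta_i(\cdot,j)\otimes b(X_j)\otimes q_j^u\qquad\text{and}\qquad\sum_j\theta_i(\cdot,j)\otimes\E b(X_j)\otimes\bar q_j^u .
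\]
By (P3), replacing $q_j^u$ with $\bar q_j^u$ in the first law costs at most $2e_u$ in $\ell^1$, after taking the expectation and the average in $i$. After this replacement, each entry of the difference has the form $\sum_j\theta_i(s,j)Z_j$, with independent centred $Z_j$ and $|Z_j|\le1$. Moreover
\[
\theta_i(s,j)\le\frac{|w_{ij}|+|w_{ji}|+M+1}N,\qquad\text{so}\qquad\frac1N\sum_{i,j}\theta_i(s,j)^2\le\frac Cm .
\]
There are at most $3/\kappa_R$ entries. The two laws thus differ on average by at most $2e_u+\delta$, where $\delta=C\kappa_R^{-1}m^{-1/2}$.

The $\ell^1$ distance between product measures is at most the sum of the distances between their factors. Hence
\[
e_r\le e_{r-1}+2\sum_{u<r}4^{r-u}(2e_u+\delta),
\]
and induction gives $e_r\le32^r\delta$. The same replacement in $\mathbf p=\frac1N\sum_ib(X_i)\otimes q_i^R$ gives
\[
\E\|\mathbf p-\mathbf p'\|_{\ell^1}\le e_R+\kappa_R^{-1}N^{-1/2}.
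\]
Since $\log(1/\kappa_R)\le Ce^{3R}$, the expectation of \eqref{eq:inv} is at most $C/R+\exp(Ce^{3R})\,m^{-1/2}$. Take $R=\lfloor\frac14\log\log m\rfloor$.
\end{proof}

\appendix

\section{Examples and the proof of Theorem~\ref{thm:opt}}\label{sec:examples}

\subsection{The H\"older exponent}

We prove (1). Let $e_1$ be the first coordinate vector.

\emph{The exponent $1/2$.} Take $\sigma\equiv e_1/4$ and two systems indexed by $\Z/n\Z$, with all agents starting at $0$. Let $w^{(k)}_{ij}=a^{(k)}_i$, where
\[
a^{(1)}_i=\cos\frac{2i\pi}n,\qquad a^{(2)}_i=\cos\frac{(2i+1)\pi}n .
\]
Couple $i$ with $i$ and with $i-1$, with equal probabilities. Then
\[
Ta^{(2)}=\cos(\pi/n)\,a^{(1)},\qquad T^*a^{(1)}=\cos(\pi/n)\,a^{(2)}.
\]
Since $W_kg=a^{(k)}\int g$, the initial distance is at most $2(1-\cos(\pi/n))\le\pi^2/n^2=:\eps$.

At time $1$ the states are $a^{(k)}_ie_1/4$. For large $n$, a fixed proportion of the indices satisfy $|a_i^{(1)}|\le1/2$. Each of these values is at distance at least $c/n$ from all the $a^{(2)}_j$. The transport cost is thus at least $c\sqrt\eps$ for every coupling.

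\emph{The exponent $2/d$.} Let $n$ be a power of two and $N=n^d$. Let both systems start at the points $x_1,\dots,x_N$ of the grid of mesh $1/n$. Take $w^{(1)}=0$ and $w^{(2)}=H$, a Hadamard matrix of order $N$. The identity coupling shows that the initial distance is at most $2N^{-1/2}=:\eps$.

Fix a Lipschitz function $\phi$ that equals $1$ on $[0,1/8]$ and vanishes on $[1/4,\infty)$. Set
\[
\sigma(x,y)=\frac{e_1}{8n}\sum_{i,j}H_{ij}\,\phi(n|x-x_i|)\,\phi(n|y-x_j|).
\]
The terms have disjoint supports, so the $W^{1,\infty}$ norm is bounded independently of $n$. The first system is at rest. Because $H_{ij}^2=1$, the second has the solution $X_i(t)=x_i+te_1/(8n)$ for $t\le1$. At time $1$ the distance is at least $1/(8n)\ge c\eps^{2/d}$.

\subsection{Rigid graphs}

Fix weights $w$ on $[N]$. For a coupling $\gamma$ of $[N]$ with itself, define
\[
\eps_\gamma=\|[W,T]\|+\|[W,T^*]\|,\qquad\cE(g,h)=\frac12\int\nabla g\,\nabla h\,\rd\gamma,\qquad\cE(g)=\cE(g,g).
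\]
Then $\cE(g,h)=\langle g,Lh\rangle$ with $L=I-\frac12(T+T^*)$, and $\|[L,W]\|\le\eps_\gamma$. Consequently
\begin{equation}\label{eq:transfer}
\cE(h,Wg)\le\cE(W^*h,g)+\eps_\gamma\|g\|\|h\|,\qquad\cE(W\one)\le M\eps_\gamma .
\end{equation}
The second bound is the first with $g=\one$ and $h=W\one$.

\begin{lem}\label{lem:rigid}
Suppose that $V\subset[N]$ and $\Theta\ge1$ satisfy
\begin{equation}\label{eq:rigid}
\sum_{i\in V}\Big(\frac1N-\gamma_{ii}\Big)\le\Theta\,\eps_\gamma\qquad\text{for every }\gamma .
\end{equation}
If $\mu=\sigma=0$ and $\nu,t>0$, then every deterministic network $\cN$ satisfies
\[
\E\,\dist\big((w,X(t)),\cN\big)\ge\frac{c\,|V|}{N\Theta},
\]
where $c$ depends only on $d$ and $\nu^2t$.
\end{lem}

\begin{proof}
Let $X'$ be an independent copy of $X=X(t)$. By \eqref{eq:rigid}, the cost of any coupling between $(w,X)$ and $(w,X')$ is at least
\[
\sum_{i\in V}\Big[\gamma_{ii}|X_i-X_i'|+\frac1\Theta\Big(\frac1N-\gamma_{ii}\Big)\Big]\ge\frac1{N\Theta}\sum_{i\in V}\min\{|X_i-X_i'|,1\}.
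\]
Take expectations, and apply the triangle inequality through $\cN$.
\end{proof}

We use the standard bound that a uniform word in $\{\pm1\}^k$ lies within Hamming distance $k/4$ of a given word with probability at most $e^{-k/8}$. In particular, a greedy choice produces at least $2^{k/8}$ words at mutual distance at least $k/4$.

\subsection{Bounded weights}

We prove (2). Let $k_0\ge64$ be a power of two, and put $k_1=2^{k_0/8}$ and $k_2=2^{k_1/8}$. Take three layers $V_0,V_1,V_2$ with $k_2$ agents each. Divide $V_r$ into $k_r$ equal classes $A_l^r$, so that the classes of $V_2$ are singletons.

For $r=0,1$, give the classes of $V_{r+1}$ words of $\{\pm1\}^{k_r}$ at mutual distance at least $k_r/4$. Let $\chi_l^r$ be the $l$th letter on $V_{r+1}$, and zero elsewhere. Define
\[
w_{ij}=\begin{cases}
\chi_l^r(i)&\text{if }j\in A_l^r,\ r\in\{0,1\},\\
2+l/k_0&\text{if }i\in A^0_l,\ j\in V_2,\\
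0&\text{otherwise}.
\end{cases}
\]
For a coupling $\gamma$, put $e_r=\int\sum_l|\nabla\one_{A_l^r}|\,\rd\gamma$.

The function $W\one$ equals $(2+l/k_0)/3$ on $A_l^0$, and $|W\one|\le1/3$ outside $V_0$. So $|\nabla W\one|\ge1/(3k_0)$ wherever the integrand of $e_0$ is nonzero. By \eqref{eq:transfer}, $e_0\le Ck_0^2\eps_\gamma$.

For $r=0,1$ we have $W\one_{A_l^r}=\chi_l^r/(3k_r)$ and $|W^*\chi_l^r|\le3$. Apply \eqref{eq:transfer} with $g=\one_{A_l^r}$ and $h=\chi_l^r$, and sum over $l$:
\[
\frac1{3k_r}\sum_l\cE(\chi_l^r)\le3e_r+\eps_\gamma\sqrt{k_r}.
\]
The integrand of $e_{r+1}$ is at most $2$, and $\sum_l|\nabla\chi_l^r|^2\ge k_r$ wherever it is nonzero. Hence
\[
e_{r+1}\le36e_r+12\eps_\gamma\sqrt{k_r}.
\]
It follows that $e_2\le C\sqrt{k_1}\,\eps_\gamma\le C\sqrt{\log N}\,\eps_\gamma$. Since $e_2=2\sum_{i\in V_2}(1/N-\gamma_{ii})$, Lemma~\ref{lem:rigid} applies with $V=V_2$ and $\Theta=C\sqrt{\log N}$.

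\subsection{Sparse weights}

We prove (3). Let $R$ be large, $k_r=32^r$, $k=k_{R-1}$ and $n=2^{3k}$. View a word $y\in\{\pm1\}^{k_{r+1}}$ as $32$ blocks $y^1,\dots,y^{32}$ of length $k_r$.

There is a set $\mathcal C\subset\{\pm1\}^{k_R}$ of $n$ words, at mutual distance at least $k_R/4$, such that any two blocks of a uniform word of $\mathcal C$ are independent and uniform. To see this, take the image of a uniformly random linear map $\mathbb F_2^{3k}\to\mathbb F_2^{32k}$. Some nonzero vector has an image of weight less than $8k$ with probability at most $2^{3k}e^{-4k}$. The projection onto a given pair of blocks fails to be surjective with probability at most $2^{-k}$. A union bound concludes.

Take layers $V_0,\dots,V_R$ of $n$ agents each, and a set $Z$ of $(R+1)n$ further agents. Each layer has probability $v=1/(2R+2)$. The agents of $V_R$ carry the words of $\mathcal C$, one each. For $r<R$, divide $V_r$ into equal classes $V_r(a,y)$, indexed by a \emph{colour} $a\in[32]$ and a word $y\in\{\pm1\}^{k_r}$. Define a function $\psi$ by
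\[
\psi=a+32(3+y)\ \text{ on }V_0(a,y),\qquad\psi=a\ \text{ on }V_r(a,y)\text{ for }0<r<R,
\]
and $\psi=0$ on $V_R\cup Z$. Writing $\langle g\rangle_A$ for the average of $g$ on $A$, define $W$ by
\[
Wg(i)=\psi(i)\langle g\rangle_Z+\begin{cases}
\sum_{a=1}^{32}\langle g\rangle_{V_r(a,y^a)}&\text{if $i\in V_{r+1}$ has word $y$},\\
0&\text{if }i\in V_0\cup Z .
\end{cases}
\]
The weights are nonnegative, with row and column sums at most $160$. Every class has at least $n^{2/3}/32$ agents. Therefore $m\ge cn^{2/3}\ge\sqrt N$ for large $R$. Also $R\le C\log\log N$.

Let $b_{r,l}$ be the $l$th letter on $V_r$, and zero elsewhere. For a coupling $\gamma$, put
\[
q_r=\frac1{k_r}\sum_l\cE(b_{r,l}).
\]
Fix $r<R$. Let $g_{a,l}$ be $b_{r,l}$ restricted to the colour $a$. Then $h_{a,l}=Wg_{a,l}$ is the $l$th letter of the block $y^a$ on $V_{r+1}$, and zero elsewhere. On $V_{r+1}$ the blocks are uniform, pairwise independent, and independent of $\psi$. Hence $W^*h_{a,l}=32g_{a,l}$, and \eqref{eq:transfer} gives
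\[
\cE(h_{a,l})\le32\,\cE(g_{a,l})+v\eps_\gamma .
\]

Let $F_r$ be the set of pairs in $V_r\times V_r$ with different colours. Outside $F_r$ we have $\sum_a|\nabla g_{a,l}|^2=|\nabla b_{r,l}|^2$, and on $F_r$ the left side equals $2$. Averaging the last inequality over $a$ and $l$ therefore gives
\[
q_{r+1}\le q_r+\gamma(F_r)+v\eps_\gamma .
\]

The function $W\one$ takes integer values. It separates the colours within each layer, and it determines $b_{0,1}$. The sets $F_r$ are thus disjoint subsets of $F=\{\nabla W\one\ne0\}$, and $q_0\le2\gamma(F)$. By \eqref{eq:transfer}, $\gamma(F)\le2M\eps_\gamma$. Summing over $r$ gives
\[
q_R\le3\gamma(F)+Rv\eps_\gamma\le C\eps_\gamma .
\]

If $i\in V_R$ and $j\ne i$, then $\sum_l|\nabla b_{R,l}(i,j)|^2\ge k_R$. So $\sum_{i\in V_R}(1/N-\gamma_{ii})\le2q_R$. Lemma~\ref{lem:rigid} applies with $V=V_R$ and $\Theta=C$, and gives the lower bound $cv\ge c'/\log\log N$.

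\subsection{Weights bounded in \texorpdfstring{$L^p$}{Lp}}

We prove (4). Choose a smooth $h\ge0$ with $h=1$ on $[0,1/8]$ and $h(1/4)=0$. Let $\sigma$ be a smooth kernel that equals $h(x)(x+y)$ on $[0,1/4]^2$.

For $N=2^n$, divide the agents into groups $V_1,\dots,V_n$, with $|V_k|=2^{n-k}$ for $k<n$ and $|V_n|=2$. Set $w_{ij}=k^3$ for $i\in V_k$. Viewed as step functions on $[0,1]^2$, these weights converge in every $L^p$ with $p<\infty$. For even $n$, start all agents at $0$. For odd $n$, start $V_n$ at $1/8$ and the other agents at $0$. The couplings induced by $[0,1]$ show that these data form a Cauchy sequence.

For even $n$ the agents stay at $0$. For odd $n$, the common state $x_k$ of $V_k$ solves
\[
\dot x_k=k^3h(x_k)(x_k+\bar x),
\]
where $\bar x$ is the mean state. All $x_k$ are nondecreasing and remain in $[0,1/4]$. Once $x_{k+1}\ge1/8$, we have $\bar x\ge2^{-k-4}$. From then on, $x_k+2^{-k-4}$ grows at exponential rate at least $k^3$ until $x_k$ reaches $1/8$. This takes time at most $(k+2)k^{-3}\log2$. Since
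\[
\sum_{k\ge1}(k+2)k^{-3}\log2<3,
\]
all agents lie in $[1/8,1/4]$ at time $3$. Consecutive systems are then at distance at least $1/8$. \qed

\end{document}
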